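\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\dpr}[2]{\langle #1,#2\rangle}
\newcommand{\p}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\Lodd}{L^2_{\mathrm{odd}}}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\begin{document}

\title[A short proof of transverse instability]
{A short proof of transverse instability for periodic waves of KP-I and
Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{transverse instability, periodic waves, KP-I equation,
Schr\"odinger equation}

\begin{abstract}
We give a short proof of the theorems of Hakkaev, Stanislavova and Stefanov on
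the transverse instability of cnoidal and dnoidal waves of the quadratic and
cubic KP-I and NLS equations, under perturbations with the period of the wave.
The unstable mode comes from minimizing a single quotient. The proof needs no
Lam\'e eigenfunctions, elliptic integrals, eigenvalue counts or bifurcation
theory. It applies to more general nonlinearities and gives the whole interval
of unstable transverse wave numbers.
\end{abstract}

\maketitle

\section{Introduction and statements of main results}

A wave that is stable in one space dimension may be destroyed by perturbations
which depend on a second variable. For solitary waves, the study of this
\emph{transverse instability} began with Kadomtsev and Petviashvili \cite{KP}
and with Zakharov and Rubenchik \cite{ZR}. Rousset and Tzvetkov \cite{RT} gave a
general criterion for it. They assume that a certain self-adjoint operator has
exactly one negative eigenvalue, and they obtain an unstable mode from the
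implicit function theorem, as in \cite{GHS}.

For periodic waves of the KP equation, Kuznetsov, Spector and Fal'kovich
\cite{KSF} used complete integrability, and Haragus \cite{H} treated small
amplitudes. Johnson and Zumbrun \cite{JZ} derived an instability index for long
transverse wavelengths from the asymptotics of the periodic Evans function, and
evaluated it for the elliptic waves of the KdV and modified KdV equations.

Hakkaev, Stanislavova and Stefanov \cite{HSS} proved that, for a suitable
transverse period, the cnoidal and dnoidal waves of the quadratic and cubic KP-I
and NLS equations are unstable. They apply the bifurcation argument of
\cite{GHS,RT}, taking the spectral information from the Lam\'e equation. For KP-I
this leads to two inequalities between complete elliptic integrals, which are
checked from graphs. Later, Bittencourt Moraes and Natali \cite{MN} verified the
criterion of \cite{RT} for variationally constructed NLS waves with power
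nonlinearities. Haragus and Wahl\'en \cite{HW}, studying small waves of a
fifth-order KP model, used eigenvalue perturbation in place of the implicit
function theorem. Each of these three papers has to show that a negative
eigenvalue exists and that it is simple.

In this paper we reprove the results of \cite{HSS} by writing both spectral
problems as
\begin{equation}\label{sys}
Pp=-\si q,\qquad Qq=\si p,
\end{equation}
with $P,Q$ self-adjoint and $Q$ positive. Instability then follows as soon as $P$
has a negative eigenvalue, whatever the multiplicity. The required sign
properties of $P$ and $Q$ come from the profile equation and its first two
derivatives.

The ingredients have their own history. The minimum principle for \eqref{sys} is
classical for Schr\"odinger equations; see \cite{VK,G}. Reductions of KdV-type
spectral problems to a pair of self-adjoint operators appear in \cite{KoP,P}.
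The test function $\vp''$ and the convexity hypothesis of Theorem~\ref{theo:kp}
are taken from the work of Laugesen and Pugh on thin films, and
Proposition~\ref{prop:neg} is in substance their result; see \cite{LP1} and
\cite[Theorem 1]{LP2}. Our contribution is to combine these ideas for the
transverse problem. We prove each of them in the form needed, using only basic
facts about ordinary differential equations and self-adjoint operators.

Throughout, $\vp$ is a real, nonconstant, periodic profile with minimal period
$T$. Functions of $x$ are $T$-periodic, and $\dpr{u}{v}=\int_0^Tu\bar v\,dx$.

\begin{definition}
A \emph{growing mode} with wave number $k>0$ is a nonzero solution of the
linearized equation of the form $e^{\si t}\cos(ky)V(x)$, where $\Re\si>0$ and $V$
is smooth and $T$-periodic.
\end{definition}

\noindent{\bf Remark:} Consider perturbations with period $T$ in $x$ and
$K_2=2\pi/k$ in $y$. A growing mode gives an eigenvalue of the linearized
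generator in the open right half-plane, and also a solution which grows
exponentially in every norm. The wave is therefore both \emph{spectrally} and
\emph{linearly unstable} in the sense of \cite[Definition 1]{HSS}.

\subsection{The KP-I equation}
Let $f$ be smooth. The function $\vp(x-ct)$ solves
\[
(u_t+u_{xxx}+(f(u))_x)_x-u_{yy}=0
\]
provided that, for some constant $a$,
\begin{equation}\label{prof}
\vp''=a+c\vp-f(\vp).
\end{equation}
In the moving frame, the linearized equation is
\begin{equation}\label{linkp}
(v_t-\p_x\cL v)_x=v_{yy},\qquad \cL=-\p_x^2+c-f'(\vp).
\end{equation}
If $v=e^{\si t}\cos(ky)V(x)$ solves \eqref{linkp} with $k>0$, integration in $x$
shows that $V$ has mean zero. Writing $\p_x^{-1}$ for the antiderivative with
mean zero, we arrive at the equivalent problem
\begin{equation}\label{eig}
\si V=\p_x\cL V-k^2\p_x^{-1}V,\qquad \int_0^TV\,dx=0.
\end{equation}

\subsection{The nonlinear Schr\"odinger equation}
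Now let $f$ be smooth on $(0,\infty)$, and let $\vp$ have no zeros. The standing
wave $e^{-i\om t}\vp(x)$ solves
\[
iu_t-(u_{xx}+u_{yy})-f(|u|^2)u=0
\]
provided that
\begin{equation}\label{profnls}
\vp''=\om\vp-f(\vp^2)\vp.
\end{equation}
In the notation of \cite{HSS}, put
\[
\cL_+=-\p_x^2+\om-f(\vp^2),\qquad \cL_-=\cL_+-2f'(\vp^2)\vp^2.
\]
We substitute $u=e^{-i\om t}(\vp+v_1+iv_2)$ and keep the linear terms, to get
\begin{equation}\label{linnls}
\p_tv_1=-(\cL_+-\p_y^2)v_2,\qquad \p_tv_2=(\cL_--\p_y^2)v_1.
\end{equation}
For $(v_1,v_2)=e^{\si t}\cos(ky)(p(x),-q(x))$, this is \eqref{sys} with
\begin{equation}\label{PQnls}
P=\cL_-+k^2,\qquad Q=\cL_++k^2.
\end{equation}

\subsection{Main results}
The first theorem contains Theorems 1 and 2 of \cite{HSS}.

\begin{theorem}[transverse instability for KP-I]\label{theo:kp}
Let $\vp$ be a nonconstant periodic solution of \eqref{prof}. Assume that
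\begin{equation}\label{hyp}
f'''\ge0\quad\text{and}\quad f''\not\equiv0\qquad\text{on the range of }\vp.
\end{equation}
Then there is $k_0>0$ such that \eqref{linkp} has a real growing mode for every
$k\in(0,k_0)$, and no growing mode for $k\ge k_0$. Hence the wave is spectrally
and linearly unstable for every transverse period $K_2>2\pi/k_0$.

In particular, this holds for the cnoidal waves \eqref{cn} with $f(u)=u^2/2$ and
for the dnoidal waves \eqref{dn} with $f(u)=u^3$, for all $\ka\in(0,1)$.
\end{theorem}

The second contains Theorem 3 of \cite{HSS}.

\begin{theorem}[transverse instability for NLS]\label{theo:nls}
Assume that $f'>0$ on $(0,\infty)$, and let $\vp$ be a nonconstant periodic
solution of \eqref{profnls} without zeros. Then the conclusions of
Theorem~\ref{theo:kp} hold for \eqref{linnls}.

In particular, they hold for the cnoidal waves \eqref{cnnls} with $f(z)=\sqrt z$
and for the dnoidal waves \eqref{dn} with $f(z)=z$, for all $\ka\in(0,1)$.
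\end{theorem}

\noindent{\bf Remarks:}
\begin{itemize}
\item The same modes give instability under $nT$-periodic perturbations,
$n\ge2$, and under bounded perturbations.
\item For $f(u)=u^3$, condition \eqref{hyp} holds for every nonconstant periodic
wave, including those which change sign and those with $a\ne0$.
\end{itemize}

\subsection{A general instability criterion}
Both theorems rest on the following principle.

\begin{theorem}\label{theo:crit}
Let $P$ and $Q$ be self-adjoint operators on a real Hilbert space $H$, bounded
below and with compact resolvents. Assume that $\dpr{Qq}{q}>0$ for all nonzero
$q\in D(Q)$.
\begin{enumerate}
\item If $P$ has a negative eigenvalue, then \eqref{sys} has a nonzero solution
with $\si>0$.
\item If $P\ge0$, then \eqref{sys} has no nonzero solution, real or complex, with
$\Re\si>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
The lowest eigenvalue of $Q$ is positive. Thus $Q^{-1}$ is bounded,
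$\dpr{Q^{-1}p}{p}>0$ for $p\ne0$, and \eqref{sys} is equivalent to
\[
Pp=-\si^2Q^{-1}p,\qquad q=\si Q^{-1}p.
\]
If $P\ge0$, pairing the first equation with $p$ gives $\si^2\le0$. This proves
(2).

For (1), consider
\[
\mu=\inf_{p\ne0}\frac{\dpr{Pp}{p}}{\dpr{Q^{-1}p}{p}}\in[-\infty,0),
\]
where $p$ ranges over the form domain of $P$. Take a minimizing sequence with
$\|p_n\|=1$ and $\dpr{Pp_n}{p_n}<0$. It is bounded in the form domain, which
embeds compactly in $H$. A subsequence therefore converges to a unit vector $p$,
weakly in the form domain and strongly in $H$. The denominators tend to
$\dpr{Q^{-1}p}{p}>0$, and $\dpr{Pp}{p}\le\liminf\dpr{Pp_n}{p_n}$. So $\mu$ is
finite and is attained at $p$. The Euler--Lagrange equation says that $p\in D(P)$
and $Pp=\mu Q^{-1}p$. Take $\si=\sqrt{-\mu}$.
\end{proof}

In Section~\ref{sec:waves} we list the waves and record their symmetry.
Section~\ref{sec:spec} establishes the sign properties of the operators, and
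Section~\ref{sec:proof} completes the proofs. Section~\ref{sec:def}, which is not
needed for the main results, treats the snoidal waves left open in \cite{HSS}.

\section{The periodic traveling waves}\label{sec:waves}

The formulas below serve only to identify the waves of \cite{HSS}, up to
translation. Let $\alpha>0$, let $\ka\in(0,1)$ be the elliptic modulus, and set
\[
r=\sqrt{1-\ka^2+\ka^4},\qquad Z=1-2\ka^2+3\ka^2\cn^2 .
\]
The three families are
\begin{align}
\vp(x)&=c+4\alpha^2Z(\alpha x), && c\in\mathbb R,\label{cn}\\
\vp(x)&=\pm\sqrt2\,\alpha\dn(\alpha x), && c=\om=(2-\ka^2)\alpha^2,\label{dn}\\
\vp(x)&=\pm2\alpha^2\big(r+Z(\alpha x)\big), && \om=4\alpha^2r.\label{cnnls}
\end{align}
Each has minimal period $T=2K(\ka)/\alpha$. They solve the profile equations
named in Theorems~\ref{theo:kp} and~\ref{theo:nls}, because $Z''=2(r^2-Z^2)$ and
$\dn''=(2-\ka^2)\dn-2\dn^3$. The waves \eqref{dn} have no zeros since $\dn>0$.
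The waves \eqref{cnnls} have none since $Z\ge1-2\ka^2$ and
$r^2-(1-2\ka^2)^2=3\ka^2(1-\ka^2)>0$.

Now let $\vp$ be any nonconstant periodic solution of \eqref{prof}. From here on
we translate it so that $\vp'(0)=0$.

\begin{proposition}\label{prop:sym}
The function $\vp$ is even, and all zeros of $\vp'$ lie in $\frac T2\mathbb Z$.
\end{proposition}

\begin{proof}
If $\vp'(x_0)=0$, uniqueness for \eqref{prof} gives $\vp(2x_0-x)=\vp(x)$. The
choice $x_0=0$ shows that $\vp$ is even. For any other zero $x_0$ we get
$\vp(x+2x_0)=\vp(-x)=\vp(x)$, so $2x_0\in T\mathbb Z$.
\end{proof}

\section{Spectral properties of the operators $\cL$ and $\cL_\pm$}
\label{sec:spec}

All our positivity statements come from Jacobi's classical factorization.

\begin{lemma}\label{lem:jac}
Let $W,g,v$ be smooth, real and $T$-periodic, with $-g''+Wg=0$ and
$g\not\equiv0$. If $v$ vanishes at every zero of $g$, then
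$\dpr{-v''+Wv}{v}\ge0$.
\end{lemma}

\begin{proof}
By uniqueness, the zeros of $g$ are simple. Hence $h=v/g$ is smooth and periodic.
We have $v(-v''+Wv)=-h(g^2h')'$, whose integral is $\int_0^Tg^2(h')^2\,dx\ge0$.
\end{proof}

\subsection{The operator $\cL$}
Let $\Lodd$ be the space of real, odd, $T$-periodic functions which are square
integrable over a period. Since $\vp$ is even, both $\cL$ and
\[
\cM=-\p_x\cL\p_x
\]
preserve parity. We regard them as operators on $\Lodd$, whose domains are the
odd functions in $H^2_{\rm per}$ and $H^4_{\rm per}$ respectively. They are
symmetric lower order perturbations of $-\p_x^2$ and $\p_x^4$. They are therefore
self-adjoint and bounded below, with compact resolvents. Differentiating
\eqref{prof} once and twice gives the pointwise identities
\begin{equation}\label{ident}
\cL\vp'=0,\qquad \cL\vp''=f''(\vp)(\vp')^2.
\end{equation}

\begin{proposition}\label{prop:pos}
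For any smooth $f$, we have $\cL\ge0$ on $\Lodd$.
\end{proposition}

\begin{proof}
A smooth, odd, $T$-periodic function vanishes on $\frac T2\mathbb Z$, and hence
at every zero of $\vp'$. Apply Lemma~\ref{lem:jac} with $g=\vp'$, and conclude by
density.
\end{proof}

\begin{proposition}\label{prop:neg}
If \eqref{hyp} holds, then $\cM$ has a negative eigenvalue on $\Lodd$.
\end{proposition}

\begin{proof}
The function $\vp'$ is odd. By \eqref{ident} and integration by parts,
\[
\dpr{\cM\vp'}{\vp'}=\int_0^Tf''(\vp)(\vp')^2\vp''\,dx
=-\frac13\int_0^Tf'''(\vp)(\vp')^4\,dx\le0 .
\]
Suppose that $\cM\ge0$. Then this inequality forces $\cM\vp'=0$, which means that
$f''(\vp)(\vp')^2$ is constant. The constant is zero because $\vp'(0)=0$. As the
zeros of $\vp'$ are isolated, $f''(\vp)\equiv0$, contrary to \eqref{hyp}.
\end{proof}

\subsection{The operators $\cL_\pm$}
These act on $L^2_{\rm per}$ with domain $H^2_{\rm per}$. They too are
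self-adjoint and bounded below, with compact resolvents.

\begin{proposition}\label{prop:nls}
Under the assumptions of Theorem~\ref{theo:nls}, $\cL_+\ge0$ and $\cL_-$ has a
negative eigenvalue.
\end{proposition}

\begin{proof}
Equation \eqref{profnls} reads $\cL_+\vp=0$. Since $\vp$ has no zeros,
Lemma~\ref{lem:jac} with $g=\vp$ gives $\cL_+\ge0$. Moreover,
$\dpr{\cL_-\vp}{\vp}=-2\int_0^Tf'(\vp^2)\vp^4\,dx<0$.
\end{proof}

\section{Proof of Theorems \ref{theo:kp} and \ref{theo:nls}}\label{sec:proof}

\subsection{The KP-I equation}\label{sec:kp}
Fix $k>0$. Every smooth $V$ with mean zero can be written uniquely as
\[
V=p'+q,\qquad p,q\ \text{smooth and odd}.
\]
Indeed, $q$ is the odd part of $V$, and $p$ is $\p_x^{-1}$ of the even part. The
odd and even parts of \eqref{eig} are
\[
\si q=\p_x\cL p'-k^2p,\qquad \si p'=\p_x(\cL q-k^2\p_x^{-2}q).
\]
Since $\p_x$ is injective on odd functions, we may cancel it in the second
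equation. Thus \eqref{eig} is equivalent to \eqref{sys} on $\Lodd$, with
\[
P=\cM+k^2,\qquad Q=\cL-k^2\p_x^{-2}.
\]
Solutions of this system in $D(P)\times D(Q)$ are smooth, because the equations
express $p''''$ and $q''$ through terms of lower order.

The operator $Q$ is a bounded symmetric perturbation of $\cL$. By
Proposition~\ref{prop:pos},
\[
\dpr{Qq}{q}=\dpr{\cL q}{q}+k^2\|\p_x^{-1}q\|^2>0\qquad(q\ne0).
\]
So Theorem~\ref{theo:crit} applies, for any smooth $f$. There is a real growing
mode if $\cM+k^2$ has a negative eigenvalue, and there is no growing mode
otherwise.

Under \eqref{hyp}, Proposition~\ref{prop:neg} shows that the lowest eigenvalue of
$\cM$ is $-k_0^2$ for some $k_0>0$. The first alternative then occurs exactly
when $k<k_0$. Finally, $f(u)=u^2/2$ and $f(u)=u^3$ satisfy \eqref{hyp} for every
nonconstant $\vp$. This proves Theorem~\ref{theo:kp}. \qed

\subsection{The nonlinear Schr\"odinger equation}
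Take $P$ and $Q$ from \eqref{PQnls}. By Proposition~\ref{prop:nls}, we have
$Q\ge k^2>0$, and the lowest eigenvalue of $\cL_-$ is $-k_0^2$ for some $k_0>0$.
Solutions of \eqref{sys} are again smooth. Theorem~\ref{theo:crit} gives a real
growing mode for $0<k<k_0$, and no growing mode for $k\ge k_0$. The functions
$\sqrt z$ and $z$ have positive derivatives on $(0,\infty)$, and the waves
\eqref{cnnls} and \eqref{dn} have no zeros. This proves
Theorem~\ref{theo:nls}. \qed

\section{The defocusing modified KdV equation}\label{sec:def}

For $f(u)=-u^3$, condition \eqref{hyp} fails. Equation \eqref{prof} with $a=0$
has the snoidal solutions
\[
\vp(x)=\sqrt2\,\alpha\ka\sn(\alpha x+K(\ka)),\qquad c=-(1+\ka^2)\alpha^2,\qquad
T=4K(\ka)/\alpha .
\]
It is asked in \cite{HSS} whether these waves are transversely unstable. Among
perturbations of period $T$, there is no unstable mode.

\begin{proposition}
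For the snoidal waves, $\cM\ge0$ on $\Lodd$. Consequently, \eqref{linkp} has no
growing mode for any $k>0$.
\end{proposition}

\begin{proof}
By Section~\ref{sec:kp}, only the first claim needs proof. It suffices to show
that $\dpr{\cL v}{v}\ge0$ for smooth, real, even $v$ with mean zero, where
$\cL=-\p_x^2+c+3\vp^2$. Write $v=v_++v_-$ with $v_\pm(x+T/2)=\pm v_\pm(x)$. Both
parts are even and have mean zero. Since $\vp^2$ has period $T/2$, we have
$\dpr{\cL v_+}{v_-}=0$, so we may treat them separately.

The two symmetries of $v_-$ force it to vanish on $\frac T4+\frac T2\mathbb Z$,
which is the zero set of $\vp$. As $(\cL-2\vp^2)\vp=0$, Lemma~\ref{lem:jac} gives
$\dpr{\cL v_-}{v_-}\ge2\|\vp v_-\|^2\ge0$.

For $v_+$, put $w=\vp^2+c$, so that $w\le(\ka^2-1)\alpha^2<0$. From
$\vp''=c\vp+\vp^3$ and $2(\vp')^2=\vp^4+2c\vp^2+4\alpha^4\ka^2$, we find that
$\cL w$ is the constant $d=\alpha^4(1-\ka^2)^2>0$. Let $s=v_+(0)/w(0)$. Then
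$z=v_+-sw$ has period $T/2$ and vanishes at $0$, so it vanishes at all zeros of
$\vp'$. Lemma~\ref{lem:jac} with $g=\vp'$ and the relation $\int_0^Tv_+\,dx=0$
yield
\[
0\le\dpr{\cL z}{z}=\dpr{\cL v_+}{v_+}+s^2d\int_0^Tw\,dx\le\dpr{\cL v_+}{v_+}.
\qedhere
\]
\end{proof}

We make no claim about perturbations of the snoidal waves with longer periods.

\begin{thebibliography}{99}

\bibitem{MN} G. E. Bittencourt Moraes, F. Natali, \emph{Transverse instability of
periodic standing waves for the generalized nonlinear Schr\"odinger equation},
arXiv:2310.03467.

\bibitem{G} M. Grillakis, \emph{Linearized instability for nonlinear
Schr\"odinger and Klein--Gordon equations}, Comm. Pure Appl. Math. {\bf 41}
(1988), 747--774.

\bibitem{GHS} M. Groves, M. Haragus, S.-M. Sun, \emph{Transverse instability of
gravity-capillary line solitary water waves}, C. R. Acad. Sci. Paris S\'er. I
Math. {\bf 333} (2001), 421--426.

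\bibitem{HSS} S. Hakkaev, M. Stanislavova, A. Stefanov, \emph{Transverse
instability for periodic waves of KP-I and Schr\"odinger equations}, Indiana
Univ. Math. J. {\bf 61} (2012), 461--492. Statement numbers refer to
arXiv:1012.3065.

\bibitem{H} M. Haragus, \emph{Transverse spectral stability of small periodic
traveling waves for the KP equation}, Stud. Appl. Math. {\bf 126} (2011),
157--185.

\bibitem{HW} M. Haragus, E. Wahl\'en, \emph{Transverse instability of periodic
and generalized solitary waves for a fifth-order KP model}, J. Differential
Equations {\bf 262} (2017), 3235--3249.

\bibitem{JZ} M. A. Johnson, K. Zumbrun, \emph{Transverse instability of periodic
traveling waves in the generalized Kadomtsev--Petviashvili equation}, SIAM J.
Math. Anal. {\bf 42} (2010), 2681--2702.

\bibitem{KP} B. B. Kadomtsev, V. I. Petviashvili, \emph{On the stability of
solitary waves in weakly dispersing media}, Sov. Phys. Dokl. {\bf 15} (1970),
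539--541.

\bibitem{KoP} Y. Kodama, D. Pelinovsky, \emph{Spectral stability and time
evolution of $N$-solitons in the KdV hierarchy}, J. Phys. A {\bf 38} (2005),
6129--6140.

\bibitem{KSF} E. A. Kuznetsov, M. D. Spector, G. E. Fal'kovich, \emph{On the
stability of nonlinear waves in integrable models}, Phys. D {\bf 10} (1984),
379--386.

\bibitem{LP1} R. S. Laugesen, M. C. Pugh, \emph{Linear stability of steady states
for thin film and Cahn--Hilliard type equations}, Arch. Ration. Mech. Anal.
{\bf 154} (2000), 3--51.

\bibitem{LP2} R. S. Laugesen, M. C. Pugh, \emph{Energy levels of steady states
for thin film type equations}, J. Differential Equations {\bf 182} (2002),
377--415; arXiv:math/0003208.

\bibitem{P} D. E. Pelinovsky, \emph{Spectral stability of nonlinear waves in
KdV-type evolution equations}, arXiv:1212.3489.

\bibitem{RT} F. Rousset, N. Tzvetkov, \emph{A simple criterion of transverse
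linear instability for solitary waves}, Math. Res. Lett. {\bf 17} (2010),
157--169.

\bibitem{VK} N. G. Vakhitov, A. A. Kolokolov, \emph{Stationary solutions of the
wave equation in a medium with nonlinearity saturation}, Radiophys. Quantum
Electron. {\bf 16} (1973), 783--789.

\bibitem{ZR} V. E. Zakharov, A. M. Rubenchik, \emph{Instability of waveguides and
solitons in nonlinear media}, Sov. Phys. JETP {\bf 38} (1974), 494--500.

\end{thebibliography}

\end{document}
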